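# Superlinear independence of curve tabulation hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curve hash family of Klassen and Woelfel hashes a key $(a,b)$ by xoring $d$ table entries indexed by $a+zb$, for $z=0,\dots,d-1$. They proved that it is $(2d-1)$-wise independent. We prove that the same family is $d^{3/2-o(1)}$-wise independent on every universe, and $d^{2-o(1)}$-wise independent on universes of size polynomial in $d$.

## 1. Introduction

Write $[d]=\{0,\dots,d-1\}$. The $(2,d)$-curve family on the universe $[n]^2$ consists of the functions
$$h(a,b)=\bigoplus_{z\in[d]}T_z(a+zb),$$
where $a+zb$ is computed in the integers. When we discuss $k$-wise independence, we assume that the tables $T_z$ are independent of one another and that each is $k$-wise independent.

For $u=(a,b)\in\mathbb Q^2$ put $\pi_z(u)=a+zb$. For $z\in[d]$, a *$z$-line* is a level set of $\pi_z$, and we call $z$ its *slope*. A finite nonempty set $S\subset\mathbb Q^2$ is

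- *even* if every $z$-line, for every $z\in[d]$, contains an even number of its points;
- a *stopping set* if no such line contains exactly one of its points.

Every even set is a stopping set. By [KW, Theorem 3], the family is $k$-wise independent exactly when the universe contains no even set of at most $k$ keys. The absence of stopping sets of at most $k$ keys is the stronger property called *$k$-uniqueness* [S, T].

### Previous results

Klassen and Woelfel [KW] proved that the family is $(2d-1)$-wise independent. This improved on the $d$-wise independence of the related scheme of Thorup and Zhang [TZ]. They also constructed even sets of size $2^d$.

Modulo a prime, even sets are the codewords of array LDPC codes, for which sharper bounds are known at small values of $d$; see [RAT]. To my knowledge, no superlinear lower bound was known for even sets or for stopping sets.

The closest recent result is due to Alpers [A]. He proved that a nonzero, finitely supported, *complex-valued* function on $\mathbb Z^2$ with vanishing line sums in $d$ directions has support of size at least $2d^2/9-O(d\log d)$. His proof uses moments in characteristic zero. It does not apply to xor hashing, because linear independence over $\mathbb C$ does not imply linear independence over $\mathbb F_2$.

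Much higher independence is available from different schemes, based on random or explicit expanders [S, T, CPT, GUV]. Those results say nothing about the fixed characters $a+zb$.

### New results

**Theorem 1.** For every $\eta>0$ and all $d\ge d_0(\eta)$, every stopping set in $\mathbb Q^2$ has more than $d^{3/2-\eta}$ points. Hence, on every universe, the $(2,d)$-curve family is $k$-unique and $k$-wise independent for $k\le d^{3/2-\eta}$.

**Theorem 2.** For all $\eta,C>0$, all $d\ge d_0(\eta,C)$ and all $n\le d^C$, every even subset of $[n]^2$ has more than $d^{2-\eta}$ points. Hence the $(2,d)$-curve family on $[n]^2$ is $k$-wise independent for $k\le d^{2-\eta}$.

So $k^{2/3+o(1)}$ lookups suffice for $k$-wise independence, in place of $(k+1)/2$. When $n\le k^{O(1)}$, already $k^{1/2+o(1)}$ lookups suffice.

The results are asymptotic, and I do not prove the exponent $2$ for unrestricted universes. Section 8 gives even sets of size $O(d^3)$ and stopping sets of size $O(d^2)$.

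### Outline

Section 3 shows that a set of integer points with many congruences between them has many points on a curve of bounded degree. Sections 4 and 5 show that, in a stopping set of subquadratic size, such a curve must be a horizontal line.

For Theorem 2, the congruences come from a parity identity modulo primes. For Theorem 1, they come from the lines through the vertices of the convex hull. In that case we must also remove the dependence on the size of the coordinates.

## 2. Conventions

We write $u=(a_u,b_u)$. A *row* is a level set of $b$. Two distinct points on a $z$-line differ by $y(-z,1)$ with $y\ne0$.

A *curve* is the zero set of a nonconstant polynomial in $\mathbb Q[a,b]$, and *irreducible* means irreducible over $\mathbb Q$. A *parabola* always means a curve $a=\alpha b^2+\beta b+\gamma$ with $\alpha\neq0$. Translations and dilations $u\mapsto\lambda u$, $\lambda\in\mathbb Q^\times$, preserve rows, $z$-lines and parabolas.

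We prove both theorems by contradiction, along a sequence of counterexamples with $d\to\infty$. In Sections 4–7, all objects may depend on $d$, asymptotic notation refers to this sequence, and we pass to subsequences freely.

A rational number is *small* if its numerator and denominator are $d^{O(1)}$. A set of points is small if all its coordinates are small, with one common exponent. We use the divisor bound: a nonzero small integer has $d^{o(1)}$ divisors.

The following convex hull observation is classical in tomography; compare [AL].

**Lemma 3.** A stopping set contains $d+1$ points in distinct rows, no three of them collinear.

*Proof.* For each $z\in[d]$, the minimum of $\pi_z$ on the set is attained at least twice. So the left boundary of the convex hull, which is the graph of a convex function of $b$, has edges of $d$ different slopes. Take $d+1$ of its vertices. ∎

## 3. Counting congruences

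For a finite set $T\subset\mathbb Z^2$, let $\nu(T)$ be the number of pairs $(u,M)$, with $u\in T$ and $M\ge1$, such that $u\equiv v\pmod M$ for some $v\in T\setminus\{u\}$.

**Proposition 4.** For every $\varepsilon>0$ there are $\delta_0$ and $C_0$ with the following property. Let $N\ge3$ and $T\subset\mathbb Z^2\cap[-N,N]^2$. Suppose that every irreducible curve of degree at most $\delta_0$ contains at most $m$ points of $T$. Then
$$\nu(T)\le C_0N^{\varepsilon}\,|T|\,\bigl(m+\sqrt{|T|}\bigr).$$

This is an arithmetic analogue of the Guth–Katz bound for intersections of lines in space [GK]. The proof uses the determinant method [BP, HB] at many primes at once, as in Helfgott and Venkatesh [HV]. We quote two facts.

**(F1)** [BCN, Theorem 2] There are absolute constants $c,\kappa$ such that an irreducible curve of degree $\delta$ has at most $c\delta^2N^{1/\delta}(\log N)^\kappa$ integer points in $[-N,N]^2$.

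**(F2)** If $P,Q\in\mathbb Q[a,b]$ are coprime and vanish on a nonempty set $T\subset\mathbb Q^2$, then every function $T\to\mathbb Q$ is the restriction of a polynomial of degree at most $\deg P+\deg Q-2$. This is the standard interpolation bound for a plane complete intersection; see [EGH].

*Proof of Proposition 4.* It suffices to prove the bound with $N^{7\varepsilon}$ in place of $N^\varepsilon$.

For a finite nonempty set $U$, let $h_U(j)$ be the dimension of the space of functions on $U$ given by polynomials of degree at most $j$. Put
$$W(U)=\sum_{j\ge0}\bigl(|U|-h_U(j)\bigr).$$
Choosing monomials greedily by degree shows that $W(U)$ is the least possible sum of the degrees of $|U|$ monomials that are linearly independent on $U$.

The quantity $W$ is invariant under translations and dilations, and $W(U)\ge|U|-1$. If $U$ is partitioned into sets $U_i$, then $h_U\le\sum h_{U_i}$, so $W(U)\ge\sum W(U_i)$.

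Let $W_M$ be the sum of $W(U)$ over the congruence classes $U$ of $T$ modulo $M$. Then $W_M\le W_R$ whenever $R\mid M$, and $W_M=0$ for $M>2N$. A class with $|U|\ge2$ satisfies $|U|\le2W(U)$. Therefore
$$\nu(T)\le2\sum_MW_M.\tag{1}$$

**Step 1: for every $M\ge1$, summing over primes $p$,**
$$\sum_pW_{Mp}\log p\le5W_M\log N.\tag{2}$$

First let $M=1$. Take $|T|$ monomials that are independent on $T$ and whose degrees sum to $W_1$. Their evaluation determinant $D$ is a nonzero integer. Since $|T|\le N^4$ and $|T|!\le|T|^{|T|-1}\le|T|^{W_1}$, we have
$$|D|\le |T|!\,N^{W_1}\le N^{5W_1}.$$

Consider a class $U=u_0+pU'$ modulo $p$, with $U'\subset\mathbb Z^2$. On $U$, every monomial is an integer combination of the functions $u_0+pu'\mapsto p^{\deg g}g(u')$, where $g$ runs over monomials. By multilinearity and the minimality of $W(U')=W(U)$, every $|U|\times|U|$ minor on the points of $U$ is divisible by $p^{W(U)}$. Laplace expansion along the classes gives $p^{W_p}\mid D$. This proves (2) for $M=1$.

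For general $M$, apply this case to the image of each class modulo $M$ under $(a,b)\mapsto(\lfloor a/M\rfloor,\lfloor b/M\rfloor)$, and add the results.

**Step 2: summing over all moduli.**

Call a prime *large* if it exceeds $e^{1/\varepsilon}$. Let $\Sigma_s$ be the sum of $W_R$ over the products $R$ of $s$ distinct large primes. By (2),
$$s\Sigma_s\le(5\varepsilon\log N)\Sigma_{s-1}.$$
Since $\Sigma_0=W_1$, this gives $\sum_s\Sigma_s\le N^{5\varepsilon}W_1$.

Fix such a product $R$. By Rankin's trick, the number of $M\le2N$ whose large prime factors are exactly those of $R$ is at most
$$(2N)^\varepsilon\prod_{p\le e^{1/\varepsilon}}(1-p^{-\varepsilon})^{-1}\prod_{p\mid R}(p^\varepsilon-1)^{-1}=O_\varepsilon(N^\varepsilon).$$
Each of these has $W_M\le W_R$. Thus (1) gives
$$\nu(T)=O_\varepsilon\bigl(N^{6\varepsilon}W(T)\bigr).\tag{3}$$

**Step 3: bounding $W(T)$.**

By counting coefficients, some nonzero polynomial $Q$ of degree at most $2\sqrt{|T|}$ vanishes on $T$. We may take $Q=\prod Q_i$ with pairwise non-proportional irreducible factors, of degrees $\delta_i$.

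Let $\delta_0=\lceil2/\varepsilon\rceil$. Use the hypothesis when $\delta_i\le\delta_0$, and (F1) otherwise. In both cases $Q_i$ vanishes at no more than $\delta_i\mu$ points of $T$, where
$$\mu=m+O_\varepsilon\bigl(N^\varepsilon\sqrt{|T|}\bigr).$$

For $j=\delta_i+\lfloor\mu\rfloor$, the polynomials of degree at most $j$, taken modulo $Q_i$, form a space of dimension
$$\binom{j+2}2-\binom{j-\delta_i+2}2\ge\delta_i(j-\delta_i+2)>\delta_i\mu.$$
So there is a polynomial $P_i$ of degree at most $\delta_i+\mu$ that vanishes on $T\cap\{Q_i=0\}$ and is not divisible by $Q_i$.

The polynomial $P=\sum_iP_iQ/Q_i$ vanishes on $T$, is coprime to $Q$, and has degree at most $\deg Q+\mu$. By (F2),
$$W(T)\le|T|\bigl(4\sqrt{|T|}+\mu\bigr).$$
Together with (3), this proves the proposition. ∎

## 4. Reducing the size of coordinates

Call a set $T\subset\mathbb Q^2$ *tame* if, after a translation and a dilation, all its coordinates have the form $r+r'\theta$ with $r,r'$ small. Here $\theta$ is a single rational number, which need not be small.

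Small sets are tame. So is any pair of points in different rows, since it can be moved to $\{(0,0),(\theta,1)\}$. A tame set has $d^{O(1)}$ points.

Let $T^+$ be the set of points lying on both a $z$-line and a $z'$-line that meet $T$, for some distinct $z,z'\in[d]$. Then $T\subset T^+$, and:

- if $T$ is tame, so is $T^+$, as one sees by solving two linear equations;
- a point outside $T^+$ lies on at most one line that meets $T$ and has slope in $[d]$.

A *model* of $T$ is an injection $\phi:T\to\mathbb Q^2$ with small image that preserves each of the following relations and its negation:

- two points lie in one row;
- two points lie on one $z$-line, for each given $z\in[d]$;
- four points lie on one parabola.

Three points of a parabola determine it. So a subset of at least four points lies on a parabola exactly when its image does.

**Lemma 5.** Every tame set has a model.

*Proof.* Normalize the set and write each coordinate as $r+r'\theta$. Equality of points, and the three relations above, are determined by which of the following vanish:

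- the differences $b_u-b_v$ and $\pi_z(u)-\pi_z(v)$;
- the determinants of $(1,a,b)$ on triples;
- the determinants of $(1,a,b,b^2)$ on quadruples.

These are $d^{O(1)}$ polynomials in $\theta$, of degree at most four and with small coefficients. If $\theta$ is a root of a nonzero one, then $\theta$ is small and we keep it. Otherwise, replace $\theta$ by a small integer that is not a root of any nonzero one. ∎

A *link graph from $A$ to $V$* is a set $G\subset A\times V$ of edges $(u,v)$ with two properties. Each edge joins distinct points on a $z$-line with $z\in[d]$. The edges at any one $u\in A$ have distinct slopes.

Thus $|G|\le d|A|$. We call $G$ *dense* if $A\neq\emptyset$ and $|G|=\Omega(d|A|)$. The sets $A$ and $V$ may overlap, but we regard them as separate sides of a bipartite graph.

The *denominator* $D_u$ of a point $u$ is the least positive integer with $D_uu\in\mathbb Z^2$. Write $D_uu=(x,y)$. For $g\mid D_u$ we have $\gcd(x,y,g)=1$, and therefore
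$$\text{the integers $z$ with $g\mid x+zy$ lie in one residue class modulo $g$.}\tag{4}$$

**Lemma 6.** Let $G$ be a dense link graph from $A$ to $V$, where both sets are small. Then $G$ has a dense subgraph from some $A'\subset A$ to some $V'\subset V$ such that all points of $A'$ have the same denominator and
$$|V'|/|A'|\le d^{o(1)}|V|/|A|.$$

*Proof.* Let $\tau=d^{o(1)}$ bound the number of divisors of every denominator that occurs, and put $L=\tau\log d$.

Take an edge $(u,v)$ of slope $z$, with $D_uu=(x,y)$. The number $\pi_z(u)=\pi_z(v)$ has denominator $D_u/g$, where $g=\gcd(D_u,x+zy)$. Hence $D_u/g$ divides $D_v$.

By (4), at most $\tau(d/L+1)=o(d)$ edges at each $u$ have $g>L$. Delete them. The neighbours of any given $v$ now have at most $\tau L$ different denominators.

Let $A_D$ be the set of points of $A$ with denominator $D$. Let $G_D$ be the set of their remaining edges, and $V_D$ the set of other endpoints. For some constant $c>0$,
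$$\sum_D|G_D|\ge2cd|A|,\qquad\sum_D|A_D|=|A|,\qquad\sum_D|V_D|\le\tau L|V|.$$
So some nonempty $A_D$ satisfies
$$|G_D|\ge cd\left(|A_D|+\frac{|A|\,|V_D|}{\tau L|V|}\right).$$
Since $|G_D|\le d|A_D|$, the subgraph $G_D$ has both required properties. ∎

## 5. Stopping sets have no rich curves

We need a uniform form of Dörge's lemma [D], and include his argument.

**Lemma 7.** Let $F\in\mathbb Z[Z,Y]$ have bounded degree and small coefficients. Suppose that, as a polynomial in $Y$, it is nonconstant and has no root in $\mathbb Q(Z)$. Then $F(z,Y)$ has a rational root for only $o(d)$ values $z\in[d]$.

*Proof.* Let $c(Z)$ be the leading coefficient in $Y$. Substitute $Y/c(Z)$ for $Y$, clear denominators, and discard the $O(1)$ zeros of $c$. We may then assume that $F$ is monic in $Y$. Its rational roots at integers $z$ are now integers. For some fixed integer $s\ge1$, all its real roots over $0\le z\le d$ have absolute value at most $d^{s-1}$.

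Apart from $O(1)$ points, the real curve $F=0$ over $[0,d]$ is a union of $O(1)$ graphs of analytic functions $y(z)$ on intervals. Their derivatives of fixed order are algebraic functions of bounded degree. After $O(1)$ further cuts, each of $y^{(s)}$ and $y^{(s+1)}$ is either identically zero or nowhere zero on each interval.

Suppose one of these graphs has $\Omega(d)$ integer points. If $y^{(s)}\equiv0$, then $y\in\mathbb Q[Z]$ by interpolation, contrary to the hypothesis. So $y^{(s)}$ is monotone and of constant nonzero sign.

Split the integer points into consecutive blocks of $s+1$. Then $\Omega(d)$ blocks have $z$-length $O(1)$. The divided difference over such a block is a rational number with bounded denominator. It equals $y^{(s)}(\xi)/s!\ne0$ for some $\xi$ in the block, so $|y^{(s)}(\xi)|=\Omega(1)$.

By monotonicity, $|y^{(s)}|=\Omega(1)$ throughout an interval of length $\Omega(d)$. An $s$-th finite difference across that interval has size $\Omega(d^s)$. This contradicts $|y|\le d^{s-1}$. ∎

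**Lemma 8.** Let $\Gamma$ be an irreducible curve of bounded degree. Let $A\subset\Gamma$ be a small set of points in distinct rows, with $|A|\to\infty$. Let $G$ be a dense link graph from $A$ to a small set $V$. If $\Gamma$ is a parabola, assume also that $V\cap\Gamma=\emptyset$. Then
$$|V|\ge|A|\,d^{1-o(1)}.$$

*Proof.* Let $\Gamma=\{Q=0\}$, with $Q$ irreducible of degree $\delta$. By Bézout's theorem, $Q$ is, up to a scalar, the only polynomial of degree at most $\delta$ that vanishes on $A$. By Cramer's rule we may take its coefficients to be small integers.

We first show that, if $\delta\ne2$, only $o(d|A|)$ edges end on $\Gamma$. For $\delta=1$ this holds because all such edges have the same slope.

Let $\delta\ge3$. The curve has $O(1)$ singular points, and we ignore their edges. For a nonsingular $u\in A$, put
$$F(Z,Y)=Q\bigl(u+Y(-Z,1)\bigr)/Y.$$
This polynomial has degree $\delta-1\ge2$ in $Y$. It is not divisible by $Y$, because $u$ is nonsingular. The substitution identifies $\mathbb Q[a,b,(b-b_u)^{-1}]$ with $\mathbb Q[Z,Y,Y^{-1}]$, so $F$ is irreducible. By Gauss's lemma it has no root in $\mathbb Q(Z)$. After clearing denominators, Lemma 7 shows that only $o(d)$ edges at $u$ end on $\Gamma$.

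We may therefore assume that $V\cap\Gamma=\emptyset$, unless $\Gamma$ is a conic other than a parabola. Apply Lemma 6 to obtain $A'$ and $V'$. It suffices to show that each $v\in V'$ has $d^{o(1)}$ neighbours in $A'$, since density then gives $|V'|/|A'|\ge d^{1-o(1)}$.

Fix $v$. Translate it to the origin, and dilate by a small integer so that $A'\subset\mathbb Z^2$. Write the new equation of $\Gamma$ as $Q_0+\dots+Q_\delta=0$, where $Q_i$ is homogeneous of degree $i$ with small integer coefficients. The neighbours of $v$ are points $y(-z,1)$ with distinct nonzero integers $y$.

If $v\notin\Gamma$, each such $y$ divides $Q_0\ne0$, and the divisor bound applies.

If $v\in\Gamma$, the equation is $Q_1+Q_2=0$. Put $L(Z)=Q_1(-Z,1)$ and $P(Z)=Q_2(-Z,1)$. These polynomials have three properties:

- $L\ne0$, because an irreducible binary quadratic form has only one rational zero.
- $L$ and $P$ are coprime, because $Q_1+Q_2$ is irreducible.
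- $P$ is nonconstant, because otherwise $Q_2$ is a multiple of $b^2$ and $\Gamma$ is a parabola.

So the ideal $(L,P)\subset\mathbb Z[Z]$ contains a nonzero small integer $R$, namely the resultant. A neighbour satisfies $L(z)+yP(z)=0$, whence $P(z)\mid R$. This leaves $d^{o(1)}$ values of $z$, and each determines $y$. ∎

For the rest of this section, let $S$ be a stopping set with $k$ points. Let $m$ be an integer such that, for some fixed $\sigma>0$,
$$k\,d^{-1+\sigma}\le m\le d/8.\tag{5}$$
Then $k\le d^2$ and $k=o(md)$. Also $m\to\infty$, since $k>d$.

**Lemma 9.** No parabola contains a tame subset of $S$ with $m$ points.

*Proof.* Suppose that $\Gamma$ does. After a translation and a dilation, $\Gamma=\{(s^2,-s)\}$. Distinct points with parameters $s,s'$ lie on one $z$-line exactly when $s+s'=z$.

For $u\in S\cap\Gamma$, call a slope $z\in[d]$ *external* if the $z$-line through $u$ contains no other point of $S\cap\Gamma$.

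We claim that some tame set $A\subset S\cap\Gamma$ of $m$ points has at least $d/4$ external slopes at every point. Suppose the given set does not. Join two points of $S\cap\Gamma$ when their parameters sum to an element of $[d]$. Some connected component of this graph then has more than $3d/4$ points.

All parameters in that component have the form $s=\pm s_0+j$, with $j$ an integer and $|j|\le kd$. Since
$$(s^2-s_0^2,\,-s)=(j^2\pm2js_0,\,-j\mp s_0),$$
the component is tame.

Put $c=(d-1)/4$, and let $A$ consist of $m$ points of the component with the largest values of $|s-c|$. Consider a point of $A$ with $s\ge c$, and a slope $z<2c$. The parameter $s'=z-s$ satisfies $|s'-c|>|s-c|$. So if the corresponding point belongs to $S$, it belongs to $A$. Hence at least $\lfloor d/2\rfloor-m\ge d/4$ slopes are external. For $s<c$, use the slopes $z>2c$ instead. This proves the claim.

For every $u\in A$ and every external slope $z$, choose a second point of $S$ on the $z$-line through $u$. That point lies off $\Gamma$. These lines are all distinct, so a point outside $A^+$ is chosen at most once. Discard those choices; there are at most $k=o(md)$ of them. What remains is a dense link graph from $A$ to a set $V\subset(S\cap A^+)\setminus\Gamma$.

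Take a model $\phi$ of the tame set $A\cup V$. Then $\phi(A)$ lies on a parabola that avoids $\phi(V)$. Lemma 8 gives $k\ge md^{1-o(1)}$, contradicting (5). ∎

**Proposition 10.** Assume (5). Let $T\subset S$ be tame, and let $\phi$ be a model of $S\cap T^+$. Then an irreducible curve of bounded degree that is not a row contains $O(m)$ points of $\phi(T)$.

*Proof.* Suppose such a curve $\Gamma$, of degree $\delta$, contains $\delta m$ points of $\phi(T)$. It meets each row at most $\delta$ times. So it contains $\phi(A)$ for some set $A\subset T$ of $m$ points in distinct rows. If $\Gamma$ were a parabola, $A$ would also lie on a parabola, contrary to Lemma 9.

For every $u\in A$ and $z\in[d]$, choose a second point of $S$ on the $z$-line through $u$. If $\Gamma$ is itself a $z$-line, omit that slope. Each line used contains at most $\delta$ points of $A$, so a point outside $T^+$ is chosen at most $\delta$ times.

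Discard those $O(k)=o(md)$ choices and apply $\phi$. This gives a dense link graph from $\phi(A)$ to a small set of at most $k$ points. Lemma 8 again contradicts (5). ∎

## 6. Proof of Theorem 2

We may assume $0<\eta<1$. Suppose $S\subset[n]^2$ is even, $n\le d^C$, and $k=|S|\le d^{2-\eta}$.

Put $m=\lceil d^{1-\eta/2}\rceil$, so that (5) holds. Apply Proposition 10 with $T=S$ and $\phi$ the identity. Every irreducible curve of bounded degree, other than a row, contains $O(m)$ points of $S$.

Let $\mathcal P$ be the set of primes in $(d/2,d]$, so that $|\mathcal P|=\Omega(d/\log d)$. A nonzero difference of two elements of $[n]$ is divisible by at most $C_1=O(1)$ primes of $\mathcal P$.

**A parity identity.** Fix $p\in\mathcal P$. For $w\in\mathbb F_p^2$, let $f(w)$ count the points of $S$ that reduce to $w$. For $c\in\mathbb F_p$, let $\rho(c)$ count the points of $S$ with $b\equiv c$.

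Through $w$ pass $p+1$ lines of $\mathbb F_p^2$: its row, and one line of each slope $z\in[p]\subset[d]$. The preimage in $\mathbb Z^2$ of a line of slope $z$ is a union of lattice $z$-lines, so it contains an even number of points of $S$.

The counts over all $p+1$ lines sum to $|S|+pf(w)$. Since $|S|$ is even and $p$ is odd,
$$f(w)\equiv\rho(b_w)\pmod2.\tag{6}$$

Call a residue $c$ *bad for $p$* if $\rho(c)$ is odd. By (6), all $p$ points of that row of $\mathbb F_p^2$ are then occupied, so $\rho(c)\ge p$. Hence there are at most $r=2d^{1-\eta}$ bad residues for each $p$.

**Few rows are often bad.** We use the argument of Gallagher's larger sieve [Ga]. Call $b\in[n]$ *exceptional* if its residue is bad for at least half of the primes in $\mathcal P$. Suppose there are $x$ exceptional values, of which $x_p$ are bad for $p$.

Count the triples $(b,b',p)$ with $b,b'$ exceptional, $p\in\mathcal P$ and $b\equiv b'\pmod p$. Two applications of Cauchy–Schwarz give
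$$\frac{x^2|\mathcal P|}{4r}\le\sum_{p\in\mathcal P}\frac{x_p^2}{r}\le x|\mathcal P|+C_1x^2.$$
Since $|\mathcal P|/r\to\infty$, we get $x\le8r$ for large $d$.

**The contradiction.** Let $\mathcal R$ be the set of rows that are exceptional or contain more than $m$ points of $S$. Then $|\mathcal R|=O(d^{1-\eta/2})$. Let $X$ be the set of points of $S$ outside these rows. By Lemma 3, $X$ is nonempty.

Fix $u\in X$. For at least $|\mathcal P|/2-C_1|\mathcal R|\ge|\mathcal P|/4$ primes $p\in\mathcal P$, the residue of $b_u$ is neither bad nor the residue of a row in $\mathcal R$. For each such $p$, identity (6) gives another point $v\in S$ with $v\equiv u\pmod p$. This point must lie in $X$. Therefore
$$\nu(X)=\Omega(|X|\,d/\log d).$$

On the other hand, every irreducible curve of bounded degree, now including every row, contains $O(m)$ points of $X$. Also $\sqrt{|X|}\le m$. Proposition 4, with $N=d^C$ and $\varepsilon=\eta/(4C)$, gives
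$$\nu(X)=O(|X|\,d^{1-\eta/4}).$$
The two estimates are incompatible. ∎

## 7. Proof of Theorem 1

We may assume $0<\eta<1/2$. Put
$$K=d^{1/2-\eta},\qquad t=d^{1/2+\eta},\qquad\varepsilon=\eta/10,$$
so that $Kt=d$. Suppose $S$ is a stopping set with $k\le Kd$ points.

**Step 1: a graph with large minimum degrees.**

By Lemma 3, choose a set $E\subset S$ of $d$ points in distinct rows, no three collinear. For each $u\in E$ and $z\in[d]$, choose a second point of $S$ on the $z$-line through $u$. This gives a link graph from $E$ to $S$ with $d^2$ edges.

Repeatedly delete vertices of degree less than $d/4$ on the $E$ side, and of degree less than $t/4$ on the $S$ side. At most $d^2/4+kt/4\le d^2/2$ edges are lost. A nonempty graph remains, with sides $E^*$ and $S^*$ of minimum degrees at least $d/4$ and $t/4$ respectively.

**Step 2: a tame dense subgraph.**

Fix $u\in E^*$. There are at least $(d/4)(t/4-2)$ paths $u,v,u'$ whose two edges have different slopes. Some $u'$ therefore occurs in $\Omega(t)$ of them. The corresponding middle vertices form a set $V_0\subset\{u,u'\}^+$, which is tame.

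For $j\ge1$, define
$$A_j=\{x\in E^*:x\text{ has at least two neighbours in }V_{j-1}\},$$
$$V_j=\{v\in S^*:v\text{ has at least three neighbours in }A_j\}.$$
Edges at a point of $E^*$ have distinct slopes, so $A_j\subset V_{j-1}^+$. No three points of $E$ are collinear, so $V_j\subset A_j^+$. Hence $A_j\cup V_j$ is tame for every fixed $j$.

Write $e(\cdot,\cdot)$ for the number of edges between two sets. Suppose that $|V_{j-1}|=\Omega(t)$. Since $d=o(t^2)$,
$$e(A_j,V_{j-1})\ge|V_{j-1}|t/4-d\ge|V_{j-1}|t/8.$$
The left side is at most $|A_j||V_{j-1}|$, and also at most $d|A_j|$. Therefore
$$|A_j|\ge t/8,\qquad|V_{j-1}|\le8K|A_j|.$$
Since $k=o(td)$,
$$e(A_j,V_j)\ge|A_j|d/4-2k\ge|A_j|d/8.$$
In particular $|V_j|\ge d/8=\Omega(t)$. By induction, these estimates hold for every fixed $j$.

Because $1\le|A_j|\le d$, there is a $j\le\lceil1/\varepsilon\rceil$ with $|A_{j+1}|\le d^\varepsilon|A_j|$. For this $j$, the set $T=A_j\cup V_j$ is tame, the link graph from $A_j$ to $V_j$ is dense, and
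$$|V_j|\le8Kd^\varepsilon|A_j|.$$

**Step 3: passing to integer points.**

Take a model $\phi$ of $S\cap T^+$. Apply Lemma 6 to the image of this link graph, and dilate by the common denominator. We obtain a dense link graph from a set $A\subset\mathbb Z^2$ to a set $V$, both small, with
$$|V|\le Kd^{\varepsilon+o(1)}|A|.$$
The points of $A$ lie in distinct rows, at most two lie on any $z$-line, and $|A|\le d$.

Put
$$\Delta=td^{-2\varepsilon}=d^{1/2+8\varepsilon}.$$
Delete the vertices of $V$ with fewer than $\Delta$ neighbours. This removes at most $\Delta|V|=o(d|A|)$ edges, so the graph stays dense.

Let a remaining vertex $v$ have denominator $q$. Each edge at $v$, of slope $z$, satisfies $\pi_z(v)\in\mathbb Z$. By (4), these slopes lie in one class modulo $q$. At least two different slopes occur, so $q<d$. Hence $v$ has degree at most $2(d/q+1)\le4d/q$.

If $n_q$ remaining vertices have denominator $q$, density gives
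$$\sum_{q<d}n_q/q=\Omega(|A|).$$
So $n_q=\Omega(|A|/\log d)$ for some $q$. Choose a set $B$ of $\min(n_q,|A|)$ remaining vertices with this denominator, and dilate by $q$.

Absorb both dilations into $\phi$, which is still a model. Now $X=A\cup B\subset\phi(T)$ is a small set of integer points, and $|X|\le2|A|\le2d$.

**Step 4: the contradiction.**

If $v\in B$ and $u\in A$ are neighbours, then $u\equiv v\pmod{|b_u-b_v|}$. The points of $A$ lie in distinct rows, so each $v\in B$ has at least $\Delta/2$ different such moduli. Hence
$$\nu(X)\ge|B|\Delta/2\ge|X|\,d^{1/2+8\varepsilon-o(1)}.$$

The set $X$ lies in $[-N,N]^2$ with $N=d^{C'}$, for some constant $C'\geq 1$. Apply Proposition 4 with exponent $\varepsilon/C'$. Since $\sqrt{|X|}\le\sqrt{2d}$, some irreducible curve of bounded degree contains at least $d^{1/2+6\varepsilon}$ points of $X$.

Condition (5) holds for $m=\lceil\sqrt d\rceil$. By Proposition 10, this curve must be a row. It contains at most one point of $A$, so it contains at least $m$ points of $B$.

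Let $v,v'$ be two of these points. A common neighbour $u$ satisfies
$$(b_u-b_v)\mid(a_v-a_{v'}),\qquad a_v-a_{v'}\ne0.$$
By the divisor bound, $v$ and $v'$ have $d^{o(1)}$ common neighbours in $A$. Inclusion–exclusion over $m$ such points gives
$$d\ge|A|\ge m\Delta-m^2d^{o(1)}\ge d^{1+8\varepsilon}-d^{1+o(1)}.$$
This is false for large $d$. ∎

## 8. Upper bounds and array codes

**Proposition 11.** For $d\ge2$ and $n\ge d^2$, the universe $[n]^2$ contains an even set of at most $(d^3+5d+6)/6$ points, and a stopping set of at most $2d(d+1)$ points.

The even set comes from the classical projected-cube construction; see [AL].

*Proof.* Map each $I\subset[d]$ to the point $(-\sum_{i\in I}i,\,|I|)$, and let $H$ be the image. The sums of the $b$-element subsets fill the integer interval from $\binom b2$ to $\binom b2+b(d-b)$. So $|H|=(d^3+5d+6)/6$, and a translate of $H$ fits in $[n]^2$.

Adding or removing the element $z$ pairs up the subsets that map to any given $z$-line. Hence the points with an odd number of preimages form an even set. This set is nonempty, because it contains the origin. The same pairing shows that every $z$-line meeting $H$ contains at least two points of $H$.

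Now keep only the first $d$ and the last $d$ points of each row of $H$. Both endpoints of the interval of sums increase by between $0$ and $d-1$ from one row to the next. So a discarded point $u$ satisfies $u\pm(-z,1)\in H$ for every $z\in[d]$. The two extreme points of $H$ on each $z$-line are therefore kept, and the kept points form a stopping set. ∎

**Corollary 12.** Let $d\ge d_0(\eta)$, and let $p>(4d)^{2d^2}$ be prime. Then Theorem 1 also holds in $\mathbb F_p^2$. In particular, the array LDPC code with prime $p$ and column weight $d$ has stopping distance and minimum distance greater than $d^{3/2-\eta}$.

*Proof.* Take a stopping set in $\mathbb F_p^2$ with at most $d^2$ points. By Dirichlet's simultaneous approximation theorem, some nonzero dilate of it has integer representatives with all coordinates at most $p/(4d)$ in absolute value. On these representatives $|\pi_z|\le p/4$, so congruences between values of $\pi_z$ are equalities. The representatives form a stopping set in $\mathbb Z^2$, and Theorem 1 applies. ∎

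The least size of a stopping set thus lies between $d^{3/2-o(1)}$ and $2d(d+1)$. For $d^2\le n\le d^{O(1)}$, the independence of the curve family lies between $d^{2-o(1)}$ and $O(d^3)$. Both gaps remain open.
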